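\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}

\title{A short proof that the Feigenbaum Julia set is poly-time.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dudko and Yampolsky that the Julia set of the Feigenbaum map is computable in polynomial time. It rests on one inequality: the derivative of the map is greater than one in absolute value on a fundamental annulus of the scaling.
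\end{abstract}

\maketitle

\section{Introduction.}

To draw a compact planar set at resolution $2^{-n}$, a program must decide, pixel by pixel, whether the set is nearby. The set is called \emph{poly-time} if each decision takes time polynomial in $n$. For a Julia set, the natural method is to iterate the center of the pixel until it escapes, and to estimate its distance to the set from the derivative along the orbit.

For a hyperbolic map the derivative grows exponentially, so $O(n)$ iterations are enough. Braverman \cite{Br} and Rettinger \cite{Ret} proved that such Julia sets are poly-time. The same is true for maps with non-recurrent critical orbits \cite{Du} and for Collet--Eckmann maps \cite{DY18}. On the other hand, a quadratic Julia set can have arbitrarily high complexity \cite{BBY}, or fail to be computable at all \cite{BY06}.

The first poly-time example with a recurrent critical point was found by Dudko and Yampolsky \cite{DY}. It is the Julia set of the Feigenbaum map $F$, the fixed point of period-doubling renormalization. Orbits of $F$ can take exponentially long to escape. Dudko and Yampolsky shorten them by means of the identity
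\begin{equation}\label{EqScaling}
F^{2^m}(\lambda^m w)=(-\lambda)^mF(w),\qquad \lambda=0.3995\ldots,
\end{equation}
which performs $2^m$ iterations in one jump. Most of their proof goes into bounding the number of jumps. It uses Epstein's maximal analytic extension of $F$ and Buff's partition of its domain into tiles \cite{Bu}, and combines expansion estimates in three different hyperbolic metrics. A further combinatorial argument compares the exact sequence of jumps with the one found by a computation of finite precision.

In this note we show that the jumps can be chosen so that each of them expands the \emph{Euclidean} metric. Differentiating \eqref{EqScaling} gives
\begin{equation}\label{EqDer}
|DF^{2^m}(\lambda^m w)|=|F'(w)|.
\end{equation}
In a neighborhood of the Julia set, $|F'(w)|\ge1.03$ as soon as $|w|\ge 3/8$. Since $3/8<\lambda$, this covers the whole annulus $\lambda\le|w|<1$, into which every small nonzero point can be rescaled. So the method for hyperbolic maps applies, with jumps in place of iterations. No tiles or hyperbolic metrics are needed. Moreover, one admissible choice of $m$ is as good as another, so rounding causes no combinatorial difficulty.

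The jumps, the distance estimate by Koebe's theorem, and the final subdivision of pixels are all present in \cite{DY}; the last two are standard in the subject. Like \cite{DY}, we rely on Lanford's computer-assisted construction of $F$ \cite{Lan}. We also read off from it four coefficients and a bound on the rest, after which our inequalities can be checked by hand. The bound $|F'|>1$ has been used before on and near real intervals, for instance in \cite{JMS} and \cite{Ou}. The point here is that it holds on a full complex annulus. Apart from Lanford's theorem, we use only the uniqueness of the fixed point and classical function theory.

\subsection{Background on computability.}
Algorithms are Turing machines without an oracle; see \cite{BY} for an introduction. We write $d(\cdot,\cdot)$ for the Euclidean distance and $\D_r$ for the disk $\{|z|<r\}$. The following definition is the one used in \cite{DY}.

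\begin{Def}\label{DefPoly}
A compact set $S\subset\C$ is \emph{poly-time computable} if there is an algorithm which, given $n$ and $z\in2^{-n-2}(\Z+i\Z)$, outputs $0$ or $1$ in time polynomial in $n$. The output must be $1$ if $d(z,S)\le2^{-n-2}$, and $0$ if $d(z,S)\ge2\cdot2^{-n-2}$.
\end{Def}

\noindent
Finitely many integer constants may be built into the algorithm, so it is enough to know that they exist.

\subsection{Renormalization and its fixed point.}
A \emph{quadratic-like map} \cite{DH} is a holomorphic branched covering $f:U\to V$ of degree two between topological disks $U\Subset V$. We place its critical point at $0$. The filled Julia set $K(f)$ consists of the points whose orbits never leave $U$. It is compact, satisfies $f^{-1}(K(f))=K(f)$, and is connected if it contains $0$. The Julia set is $J(f)=\partial K(f)$. Two quadratic-like maps with connected Julia sets have the same \emph{germ} if their Julia sets coincide and the maps agree near this set.

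Suppose that $f^2$ restricts to a quadratic-like map around $0$ with connected Julia set. The \emph{period-doubling renormalization} of the germ $[f]$ is
\[
\cR_2[f]=[\alpha^{-1}\circ f^2\circ\alpha],\qquad\text{where }\alpha(z)=f^2(0)z.
\]

\begin{Th}[Sullivan \cite{Sul}; see also \cite{dMvS,McM}]\label{ThSul}
The successive renormalizations of the Feigenbaum quadratic polynomial converge to a germ $[F]$. It is the only real quadratic-like germ fixed by $\cR_2$.
\end{Th}

\subsection{Statement of the result.}
Let $J_F$ be the Julia set of the germ $[F]$.

\begin{mainthm}[Dudko--Yampolsky \cite{DY}]
The set $J_F$ is computable in polynomial time.
\end{mainthm}

\section{The Feigenbaum map $F$.}

In this section we recall Lanford's theorem, derive from it an explicit quadratic-like representative of $[F]$, and explain how to evaluate this map.

\subsection{Lanford's theorem.}
Let $\cA$ be the affine space of functions
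\[
\psi(z)=1-z^2\sum_{i\ge0}a_it^i,\qquad t=\frac{z^2-1}{2.5},
\]
with real, absolutely summable coefficients $a_i$. The distance in $\cA$ is
\[
\|\psi-\tilde\psi\|=10|a_0-\tilde a_0|+\sum_{i\ge1}|a_i-\tilde a_i|.
\]
Set
\[
T\psi(z)=\frac{\psi(\psi(\psi(1)z))}{\psi(1)},\qquad \Phi(\psi)=\psi-\Gamma(T\psi-\psi),
\]
where the linear operator $\Gamma$ divides the coefficient with index $0$ by $3.669$ and changes the sign of all the others. The following is Theorem 1 of \cite{Lan} together with the estimates on p.~430 there. The coefficients of $\psi_0$ in the above basis are tabulated in \cite[\S2]{HS}.

\begin{Th}[Lanford]\label{ThLan}
There is a polynomial $\psi_0\in\cA$ with rational coefficients
\[
a_0=1.39953\ldots,\quad a_1=-0.37020\ldots,\quad a_2=-0.10516\ldots,\quad a_3=0.04689\ldots,\quad\sum_{i\ge4}|a_i|<0.00822,
\]
such that $\Phi$ is defined and $0.9$-Lipschitz on the ball $\|\psi-\psi_0\|<0.01$. It has a fixed point $g$ with $\|g-\psi_0\|\le4\cdot10^{-5}$. The function $g$ is holomorphic in $\D_{\sqrt8}$, and $Tg=g$ on $[-1,1]$.
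\end{Th}

From now on $a_i$ are the coefficients of $g$. Thus $a_0,a_1,a_2,a_3$ are within $10^{-4}$ of
\[
1.3995,\quad-0.3702,\quad-0.1052,\quad0.0469
\]
respectively, and $\sum_{i\ge4}|a_i|<0.0083$. Put $\lambda=-g(1)=a_0-1$.

\begin{Lm}\label{LmH}
We have $g(z)=H(z^2-1)$, where $H(x)=-\lambda-b_1x+b_2x^2+E(x)$,
\[
0.399<\lambda<0.4,\qquad1.251<b_1<1.252,\qquad0.1648<b_2<0.165,
\]
and for $|x|\le2$,
\[
|E'(x)|\le0.075|x|^2\le0.3,\qquad|E(x)|\le0.2.
\]
\end{Lm}

\begin{proof}
Since $x=2.5t$ and $z^2=1+2.5t$, we have $H=-\lambda-\sum_{i\ge1}c_it^i$ with $c_i=a_i+2.5a_{i-1}$. The numbers $c_1,c_2,c_3$ are within $0.00035$ of $3.12855$, $-1.0307$, $-0.2161$. This gives the bounds on $b_1=c_1/2.5$ and $b_2=-c_2/6.25$. It also gives
\[
\sum_{i\ge3}|c_i|\le0.2165+0.0083+2.5(0.047+0.0083)<0.365.
\]
If $|x|\le2$ then $|t|\le0.8$, and $i\cdot0.8^{i-3}\le3.2$ for all $i\ge3$. Hence
\[
|E'(x)|\le0.4\sum_{i\ge3}i|c_i||t|^{i-1}\le0.4\cdot3.2\cdot0.365\,|t|^2\le0.075|x|^2.
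\]
Integrating from $0$ yields $|E(x)|\le0.025|x|^3\le0.2$.
\end{proof}

\subsection{A quadratic-like restriction.}
Introduce the sets
\[
U=\{z:|z^2-1|<2\},\qquad V=g(U),\qquad B=\{z:|z^2-1|\ge1.8\}.
\]
The set $U$ is a Jordan domain, $U=-U$, and $\D_1\subset U\subset\D_{\sqrt3}$.

\begin{Prop}\label{PropQL}
The function $g$ has the following properties:
\begin{itemize}
\item[1)] $g:U\to V$ is quadratic-like, $\overline{\D}_{7/4}\subset V\subset\D_4$, and $g(U\cap B)\cap U=\varnothing$;
\item[2)] $\lambda U\subset U$, $g(\lambda U)\subset U$, and $g^2(\lambda z)=-\lambda g(z)$ for $z\in U$;
\item[3)] $g([-1,1])=[-\lambda,1]$.
\end{itemize}
\end{Prop}

\begin{proof}
1) On the disk $|x|\le2$ we have $\re H'\le-1.251+0.66+0.3<0$, so $H$ is injective there. Therefore $g:U\to V$ is a branched covering of degree two, and $V$ is a Jordan domain bounded by $g(\partial U)$. On the same disk, $|H|\le0.4+2.504+0.66+0.2<4$.

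Let $x=re^{i\theta}$ with $1.8\le r\le2$. Then $0<b_2r^2-\lambda<0.261$, and
\[
|H(x)|\ge-\re\big(e^{-i\theta}H(x)\big)\ge b_1r-(b_2r^2-\lambda)\cos\theta-0.2\ge2.251-0.261-0.2>\tfrac74.
\]
Thus $|g|>7/4>\sqrt3$ on $\overline U\cap B$, and in particular on $\partial U$. As $g(0)=1$, the domain $V$ contains $\overline{\D}_{7/4}\supset\overline U$.

2) We have $\lambda U\subset\D_{0.7}\subset U$. On $\D_{0.7}$ we have $|g|\le1+0.49\sum|a_i|<2<\sqrt8$. So $g(g(\lambda z))$ is holomorphic in $U$, and it equals $-\lambda g(z)$ by the identity theorem. It follows that $|g|<4\lambda<7/4$ on the connected set $g(\lambda U)$. This set therefore misses $\partial U$. It contains $1\in U$, so it lies in $U$.

3) The function $H$ is real and decreasing on $[-1,0]$, with $H(-1)=1$ and $H(0)=-\lambda$.
\end{proof}

By 3), the map $g:U\to V$ has a connected Julia set. By 2), its germ is fixed by $\cR_2$, so this germ is $[F]$ by Theorem \ref{ThSul}. From now on \emph{$F$ denotes the map $g:U\to V$}. In particular, $F^s(z)$ is defined only if $z,\dots,F^{s-1}(z)$ lie in $U$. Writing $K=K(F)$, we have
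\begin{equation}\label{EqK}
[-1,1]\subset K,\qquad K\cap B=\varnothing.
\end{equation}

Identity \eqref{EqScaling}, and with it \eqref{EqDer}, holds in this sense for all $w\in U$ and $m\ge0$. Indeed, assume it for some $m$. The points $\lambda w$ and $\pm F(\lambda w)$ lie in $U$, and $F$ is even, so
\[
F^{2^{m+1}}(\lambda^{m+1}w)=F^{2^m}\big((-\lambda)^mF(\lambda w)\big)=(-\lambda)^mF^2(\lambda w)=(-\lambda)^{m+1}F(w).
\]

\subsection{Evaluating $F$.}
The next statement is known \cite{DY,HS}. We include its proof, following the truncation argument of \cite{HS}.

\begin{Prop}\label{PropEval}
Given $\ell$, one can find in time polynomial in $\ell$ a polynomial $p$ with rational coefficients such that $|p-F|$ and $|p'-F'|$ are $O(2^{-\ell})$ on $U$. In particular, $\lambda=-F(1)$ is computable in polynomial time.
\end{Prop}

\begin{proof}
We may assume $\ell\ge12$. Put $\eta=2^{-\ell}$. As $g$ is holomorphic in $\D_{\sqrt8}$, the series $\sum a_it^i$ converges for $|t|<2.8$. Hence $\sum_{i>q}|a_i|\le\eta$ for $q=\ell+O(1)$.

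Starting from $\psi_0$, obtain $\psi_{j+1}$ from $\Phi(\psi_j)$ as follows. Discard the coefficients with index greater than $q$, and round the others to $O(\ell)$ binary digits, with a total rounding error of norm at most $\eta$. Discarding coordinates does not increase the norm, so
\[
\|\psi_{j+1}-g\|\le\|\Phi(\psi_j)-\Phi(g)\|+2\eta\le0.9\|\psi_j-g\|+2\eta.
\]
By induction, $\|\psi_j-g\|\le4\cdot10^{-5}\cdot0.9^j+20\eta$, and $\psi_j$ stays in the ball of Theorem \ref{ThLan}. Each step takes polynomial time, since it consists of a fixed number of compositions and linear operations on rational polynomials of degree and coefficient length polynomial in $\ell$.

The polynomial $p=\psi_{7\ell}$ satisfies $\|p-g\|\le21\eta$. Thus $|p-g|=O(\eta)$ on the neighborhood $\{|z^2-1|<2.5\}$ of $\overline U$, and Cauchy's estimate bounds $|p'-g'|$ on $U$.
\end{proof}

\section{Long iterations.}

Consider the compact set
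\[
A=\{w:\ |w^2-1|\le1.9,\ |w|\ge\tfrac38\}\subset U.
\]
It contains the annulus $3/8\le|w|\le0.945$, and $3/8<0.945\lambda$. Hence every $\zeta\ne0$ with $|\zeta^2-1|\le1.9$ belongs to $\lambda^mA$ for at least one $m\ge0$.

\begin{Def}
A \emph{chain} is a sequence $z_0,\dots,z_k$ such that for each $j<k$,
\[
z_j=\lambda^{m_j}w_j,\qquad z_{j+1}=(-\lambda)^{m_j}F(w_j),\qquad\text{with }m_j\ge0,\ w_j\in A.
\]
The \emph{derivative} of the chain is $D_k=\prod_{j<k}|F'(w_j)|$, with $D_0=1$.
\end{Def}

\noindent
By \eqref{EqScaling} and \eqref{EqDer},
\begin{equation}\label{EqChain}
z_k=F^{s}(z_0)\quad\text{and}\quad D_k=|DF^{s}(z_0)|,\qquad\text{where }s=\sum_{j<k}2^{m_j}.
\end{equation}
The goal of this section is the following.

\begin{Prop}\label{PropChain}
We have $K=J_F$. There is a constant $C\ge1$ such that every chain satisfies
\[
D_k\ge1.03^k\qquad\text{and}\qquad C^{-1}d(z_k,J_F)\le D_k\,d(z_0,J_F)\le C\,d(z_k,J_F).
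\]
\end{Prop}

\subsection{Expansion in the Euclidean metric.}

\begin{Lm}\label{LmExp}
We have $|F'|\ge1.03$ on $A$, and $|F'|\le8$ on $U$.
\end{Lm}

\begin{proof}
Let $w\in U$, $r=|w|$ and $x=w^2-1$. By Lemma \ref{LmH},
\[
F'(w)=2w\big(-b_1+2b_2x+E'(x)\big)=2w\big(-(b_1+2b_2)+2b_2w^2+E'(x)\big).
\]
The first expression gives $|F'(w)|\le2\sqrt3\,(1.252+0.66+0.3)<8$. The second gives
\[
|F'(w)|\ge2r\,(1.58-0.33r^2-0.075|x|^2).
\]
For $w\in A$ we have $3/8\le r\le1.71$. If $r\le1/2$, then $|x|\le1.25$, and the right side is at least $\frac34\cdot1.38>1.03$. If $r\ge1/2$, the right side is at least $2r(1.28-0.33r^2)$. This function is concave for $r>0$, and it exceeds $1.07$ at both $r=1/2$ and $r=1.71$.
\end{proof}

\subsection{The distance to the Julia set.}
Put $Y=\overline{\D}_{7/4}\cup F(A)$. This is a compact subset of $V$ which contains $U$. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ for a constant $C$ depending only on $F$.

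\begin{Lm}\label{LmDist}
If $y=F^s(z)$ is defined and lies in $Y$, then $|DF^s(z)|\,d(z,K)\asymp d(y,K)$.
\end{Lm}

\begin{proof}
The set $X=Y\setminus F^{-1}(U)$ is compact and disjoint from $K$. We first show that
\begin{equation}\label{EqEscape}
|DF^s(z)|\,d(z,K)\asymp1\qquad\text{whenever }y=F^s(z)\in X.
\end{equation}
The map $F^s:F^{-s}(V)\to V$ is a branched covering whose critical values lie in $[-1,1]\subset K$. So the inverse branch $\phi$ with $\phi(y)=z$ is defined and univalent on any simply connected subdomain of $V\setminus[-1,1]$ containing $y$.

Let $\delta=d(X,K\cup\partial V)>0$. The image under $\phi$ of the open disk of radius $\delta$ about $y$ misses $K$. By the Koebe one-quarter theorem, $d(z,K)\ge\delta|\phi'(y)|/4$.

For the opposite inequality, fix $\omega\in F^{-1}(-1)$. By Proposition \ref{PropQL}, $\omega\in K\setminus[-1,1]$. Each point of $X$ lies, together with $\omega$, in a simply connected subdomain of $V\setminus[-1,1]$. By compactness, $X$ is covered by finitely many closed disks $L_i$ such that $L_i\cup\{\omega\}$ lies in such a subdomain $\Delta_i$. Choose $i$ with $y\in L_i$. The Koebe distortion theorem on $\Delta_i$ gives $|\phi(y)-\phi(\omega)|\le C_i|\phi'(y)|$, with $C_i$ independent of $y$ and $\phi$. Since $\phi(\omega)\in K$, this proves \eqref{EqEscape}.

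Now let $y\in Y$ be arbitrary. If $y\in K$, then $z\in K$ and both sides of the claim vanish. Otherwise, let $j\ge0$ be the first time when $F^j(y)\notin F^{-1}(U)$. Then $F^j(y)\in X$. Applying \eqref{EqEscape} to $z$ and to $y$, we get
\[
|DF^j(y)|\,|DF^s(z)|\,d(z,K)\asymp1\asymp|DF^j(y)|\,d(y,K).
\]
It remains to divide by $|DF^j(y)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropChain}]
The bound $D_k\ge1.03^k$ follows from Lemma \ref{LmExp}.

Suppose that $K$ contains an open disk. Only countably many points have orbits which hit $0$, so we can pick $z_0$ in the disk whose orbit does not. By \eqref{EqK}, each point of this orbit lies in some $\lambda^mA$. Hence there are arbitrarily long chains starting at $z_0$, and by \eqref{EqChain} the derivatives $DF^s(z_0)$ are unbounded. This contradicts Cauchy's estimate, because $|F^s|<2$ on the disk. So $K=\partial K=J_F$.

The distance estimate is trivial for $k=0$. For $k\ge1$, either $m_{k-1}=0$ and $z_k\in F(A)$, or $m_{k-1}\ge1$ and $|z_k|<4\lambda<7/4$. In both cases $z_k\in Y$, so we may apply Lemma \ref{LmDist} and \eqref{EqChain}.
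\end{proof}

\section{The algorithm.}

The input of the following subprogram is an integer $n\ge0$ and a dyadic point $z$ with $|z|\le4$. It follows a chain starting at $z_0=z$. In each comparison, the left side is computed with an error less than $2^{-n-10}<10^{-3}$, and the computed value is used.

\medskip
\noindent{\bf Subprogram.} For $k=0,1,2,\dots$ do:
\begin{itemize}
\item[(1)] if $D_k\ge2^n$ or $|z_k|\le2^{-n}$, output $1$ and stop;
\item[(2)] if $|z_k^2-1|\ge1.85$, output $0$ and stop;
\item[(3)] find the first $m\ge0$ with $|z_k|/\lambda^m\ge0.376$, and set
\[
w_k=z_k/\lambda^m,\qquad z_{k+1}=(-\lambda)^mF(w_k),\qquad D_{k+1}=D_k|F'(w_k)|.
\]
\end{itemize}

\begin{Prop}\label{PropSub}
The subprogram can be run in time polynomial in $n$ and the length of $z$. There is an integer $\nu\ge0$, independent of $n$ and $z$, such that
\[
d(z,J_F)<2^{\nu-n}\ \text{ if the output is }1,\qquad d(z,J_F)>2^{-\nu-n}\ \text{ if the output is }0.
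\]
\end{Prop}

\begin{proof}
\emph{The points $z_k$ form a chain.} If step (3) is reached, the exact values satisfy $|z_k|\ge2^{-n-1}$ and $|z_k^2-1|\le1.9$. Since $|z_k|/\lambda^n\ge1/2$, the search ends with $m\le n$, and then $|w_k|\ge3/8$. If $m=0$, this shows that $w_k\in A$. If $m\ge1$, the test failed for $m-1$. So $|w_k|<0.377/\lambda<0.945$, and again $w_k\in A$.

\emph{Running time.} We have $D_k\ge1.03^k$ and $1.03^{24}>2$. Hence the subprogram stops with $k\le N=24(n+1)$.

It remains to achieve the stated accuracy. Put $\eta=2^{-M(n+1)}$, where $M$ is a large constant. Let $p_0=z$, and let $p_{k+1}$ be a dyadic $\eta$-approximation of $(-\lambda)^mF(p_k/\lambda^m)$, where $m$ is the number found in round $k$. The $1/100$-neighborhood of $A$ lies in $U$. So by Lemma \ref{LmExp}, the map $\zeta\mapsto(-\lambda)^mF(\zeta/\lambda^m)$ is $8$-Lipschitz on the disk of radius $\lambda^n/100$ about $z_k$. If $M$ is so large that $9^N\eta<\lambda^n/100$, induction on $k$ gives
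\[
|p_k-z_k|\le9^k\eta.
\]
Division by $\lambda^m$ multiplies an error by at most $3^n$, the function $F''$ is bounded on $U$, and $D_k$ is a product of at most $N$ factors not exceeding $8$. Therefore all the quantities compared in round $k$ are obtained from $p_0,\dots,p_k$ with an error $2^{O(n+1)}\eta$, where the implied constant does not depend on $M$. For large $M$ this error is less than $2^{-n-10}$, as required. Thus $O(n)$ binary digits suffice throughout, and by Proposition \ref{PropEval} each round takes polynomial time.

\emph{The output.} Note that $|z_k|\le4$ and $D_k\ge1$ for all $k$. If the output is $1$, then $D_k\ge2^{n-1}$ or $|z_k|\le2^{1-n}$. Since $0\in J_F$, Proposition \ref{PropChain} gives
\[
d(z,J_F)\le C|z_k|/D_k\le8C\cdot2^{-n}.
\]
If the output is $0$, then $z_k\in B$ and $D_k\le2^{n+1}$. Proposition \ref{PropChain} now gives
\[
d(z,J_F)\ge C^{-1}d(B,J_F)\,2^{-n-1},
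\]
and $d(B,J_F)>0$ by \eqref{EqK}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $n$ and $z$ be as in Definition \ref{DefPoly}. Put $r=2^{-n-2}$ and $\ell=n+\nu+3$, so that $2^{\nu-\ell}=r/2$. If $|z|>3$, output $0$. Otherwise, run the subprogram with parameter $\ell$ at every point $y$ of the grid $2^{-\nu-\ell}(\Z+i\Z)$ with $|y-z|\le3r/2$. Output $1$ if some run returns $1$, and $0$ otherwise. The number of runs is bounded by a constant, so the total time is polynomial in $n$.

If $d(z,J_F)\le r$, then one of the tested points is within $2^{-\nu-\ell}$ of $J_F$. The subprogram cannot return $0$ at this point, so the output is $1$. Conversely, if some run returns $1$, then $d(z,J_F)<3r/2+2^{\nu-\ell}=2r$. Hence the output is $0$ whenever $d(z,J_F)\ge2r$.
\end{proof}

\section{Concluding remarks.}

The subprogram makes at most $24(n+1)$ jumps. In the arXiv version of \cite{DY} the corresponding bound is quadratic in $n$, the extra factor coming from the comparison of exact and computed jumps.

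Like \cite{DY}, this note treats the fixed point $F$ and not the Feigenbaum polynomial. Lemma \ref{LmExp} depends on the numerical values of the coefficients of $F$, and we do not claim it for other combinatorics. However, a jump changes any metric of the form $\sigma(z)|dz|$, with $\sigma(\pm\lambda z)=\mathrm{const}\cdot\sigma(z)$, by a factor which does not depend on the scale. This suggests the following.

\medskip
\noindent{\bf Question.} {\sl Does every real fixed point of quadratic-like renormalization admit a system of jumps which uniformly expands a metric of this form?}

\end{document}
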